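\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Specht}{\mathsf{S}}
\newcommand{\Walk}{\mathsf{Walk}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

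\title[Quantum determinants and tensor space]%
{Quantum determinants and the orthogonal decomposition of tensor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
Doty, Giaquinto and Martin attached an explicit vector in $q$-tensor
space $V_q^{\otimes r}$ to each walk in the Bratteli diagram. They
showed that these are orthogonal highest weight vectors which decompose
tensor space under $\UU_q(\fgl_n)$ and give bases of the $q$-Specht
modules.

We give a short proof of their theorem, for the same vectors, over any
field, and for any $q\ne0$ which is not a root of unity. The proof
evaluates no inner products, and it does not assume Schur--Weyl duality,
complete reducibility, or a character formula. Their place is taken by
one inclusion of submodules and one vector, made of $r$ nested copies of
the quantum determinant.
\end{abstract}
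\maketitle

\section{Introduction}\label{s:intro}\noindent
We work over an arbitrary field $\Bbbk$, with a parameter
$q\in\Bbbk^\times$ of infinite order. Write $V_q$ for the vector
representation of $\UU_q=\UU_q(\fgl_n)$, with basis $v_1,\dots,v_n$.
Tensor space $V_q^{\otimes r}$ carries Jimbo's commuting action
\cite{Jimbo} of the Iwahori--Hecke algebra $\HH_q=\HH_q(\Sym_r)$. It
also carries the bilinear form for which the tensors
$v_{a_1}\otimes\cdots\otimes v_{a_r}$ are orthonormal. A partition
$\lambda$ of $r$ with at most $n$ parts labels a $q$-Weyl module
$V_q(\lambda)$ for $\UU_q$ and a $q$-Specht module $\Specht_q^\lambda$
for $\HH_q$.

Extending the case $n=2$ treated in \cite{DG}, Doty, Giaquinto and Martin
\cite{DGM} defined a vector $\cc_\pi\in V_q^{\otimes r}$ for each $\pi$
in the set $\Walk(r)$ of walks of length $r$ in the Bratteli diagram.
Their recursion is recalled in Definitions~\ref{d:Psi} and~\ref{d:Phi}.
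Our aim is a simpler proof of their main theorem. In the statement,
$\pi\to\lambda$ means that $\pi$ ends at $\lambda$.

\begin{thm*}[Doty--Giaquinto--Martin]
The $\cc_\pi$, for $\pi\in\Walk(r)$, are non-isotropic, pairwise
orthogonal maximal vectors, and they form a basis for the span of all
maximal vectors in $V_q^{\otimes r}$. Moreover, if $\lambda$ is a
partition of $r$ with at most $n$ parts, then:
\begin{enumerate}
\item $\UU_q\cc_\pi\cong V_q(\lambda)$ whenever $\pi\to\lambda$.
\item $V_q^{\otimes r}=\bigoplus_{\pi\in\Walk(r)}\UU_q\cc_\pi$, and the
summands are mutually orthogonal.
\item The $\cc_\pi$ with $\pi\to\lambda$ span an $\HH_q$-module
isomorphic to $\Specht_q^\lambda$.
\end{enumerate}
\end{thm*}

Everything except (c) is contained in Theorems~\ref{t:maximal}
and~\ref{t:orthog}. So the space in (c) is the space of all maximal
vectors of weight $\lambda$, and its dimension is the number of standard
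tableaux of shape $\lambda$. By Proposition~\ref{p:Specht} it contains a
copy of $\Specht_q^\lambda$, which has the same dimension. This
proves~(c).

\begin{cor*}
As a $(\UU_q,\HH_q)$-bimodule, $V_q^{\otimes r}$ is the direct sum of the
$V_q(\lambda)\otimes\Specht_q^\lambda$, one for each partition $\lambda$
of $r$ with at most $n$ parts.
\end{cor*}

Indeed, by (a) and (b), evaluation at a highest weight vector identifies
the multiplicity space $\Hom_{\UU_q}(V_q(\lambda),V_q^{\otimes r})$ with
the module in (c).

In \cite{DGM} this corollary comes first and is used to count the maximal
vectors. It is obtained there from complete reducibility for both
algebras, Weyl's character formula, and classical Schur--Weyl duality.
The $\cc_\pi$ are then shown to be independent by computing their inner
products, through a simultaneous induction on three families of
identities \cite[\S7]{DGM}. We need neither the count nor the inner
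products. Instead we use an inclusion which can be read off from the
definition: if $\pi^-$ is $\pi$ without its last step, then
\begin{equation}\label{e:nest}
\UU_q\cc_\pi\subseteq V_q\otimes\UU_q\cc_{\pi^-}.
\end{equation}
Once the $\cc_\pi$ are known to be maximal, there are three steps.
\begin{itemize}
\item Subtracting leading terms shows that every maximal vector, in every
tensor degree, is a combination of the $\cc_\pi$.
\item By \eqref{e:nest} and induction, the modules $\UU_q\cc_\pi$ are
mutually orthogonal.
\item Let $N\subseteq V_q^{\otimes r}$ be their sum. By the first step
and \eqref{e:nest}, every maximal vector of degree $s+r$ lies in
$V_q^{\otimes s}\otimes N$. Applied to $r$ nested quantum determinants,
this forces $N=V_q^{\otimes r}$.
\end{itemize}
Non-isotropy, directness and simplicity then follow because the form is
nondegenerate. Apart from the definitions and first properties of the
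objects in the theorem, we quote only the dimension of
$\Specht_q^\lambda$ \cite{DJ}, and only for (c).

Several ingredients are known. The one calculation that remains,
Proposition~\ref{p:ladder}, is \cite[Prop.~5.4]{DGM}, and our proof
condenses the one given there. It goes back to Mudrov
\cite[Prop.~3.1]{Mu1}, whose dynamical root vectors obey the same
recursion up to normalization. These elements are $q$-analogues of
lowering operators; compare \cite{Carter,Brundan}. Describing maximal
vectors of a tensor product by their leading terms is a familiar device,
used for instance in \cite{RT}. The link between complete reducibility of
a tensor product and nondegeneracy of the form on its maximal vectors is
the subject of \cite{Mu2}. Proposition~\ref{p:Specht} is a form of the
easy half of the kernel intersection theorem \cite[\S7]{DJ}. Nested
determinants are a standard way to write the coevaluation map of
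$V_q^{\otimes r}$, but we have not seen them used as in the third step.

Section~\ref{s:pre} fixes notation, and Section~\ref{s:Specht} places the
Specht module among the maximal vectors. Sections~\ref{s:Psi}
and~\ref{s:Phi} construct the $\cc_\pi$ and carry out the first step.
Section~\ref{s:orthog} carries out the other two. Section~\ref{s:further}
is a supplement, in which we recover the simplicity of the Weyl modules
and the norm formula of \cite{DGM}.

\textbf{Bratteli diagram.}
From here on a \emph{partition} is a weakly decreasing $n$-tuple of
nonnegative integers, and $\ep_1,\dots,\ep_n$ is the standard basis of
$\Z^n$. The diagram has an edge from $\lambda$ to $\lambda+\ep_m$
whenever both are partitions; this edge adds a box in row $m$. A
\emph{walk} of length $r$ is a path of $r$ edges starting at $0$. By
numbering the boxes in the order of their arrival, one matches the walks
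$\pi\to\lambda$ with the standard tableaux of shape $\lambda$.

\section{Preliminaries}\label{s:pre}\noindent
Our conventions agree with \cite{DGM}; a general reference is
\cite{Jantzen}.

\subsection*{The algebra $\UU_q$}
For $a\in\Z$ put $[a]=(q^a-q^{-a})/(q-q^{-1})$. By the hypothesis on $q$,
this vanishes only for $a=0$. Expanding both sides gives
\begin{equation}\label{e:qint}
[a+1][c+1]-[a][c]=[a+c+1].
\end{equation}
The Hopf algebra $\UU_q$ has generators $E_k,F_k$ ($1\le k<n$) and
commuting invertible generators $K_1,\dots,K_n$. Put
$\tK_k=K_kK_{k+1}^{-1}$. The relations we shall use are
\begin{gather*}
K_iE_kK_i^{-1}=q^{\delta_{i,k}-\delta_{i,k+1}}E_k,\qquad
K_iF_kK_i^{-1}=q^{\delta_{i,k+1}-\delta_{i,k}}F_k,\\
E_kF_j-F_jE_k=\delta_{jk}\frac{\tK_k-\tK_k^{-1}}{q-q^{-1}},\qquad
F_jF_k=F_kF_j\quad(|j-k|>1).
\end{gather*}
Tensor products are formed using $\Delta(K_i)=K_i\otimes K_i$ and
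\[
\Delta(E_k)=E_k\otimes1+\tK_k\otimes E_k,\qquad
\Delta(F_k)=F_k\otimes\tK_k^{-1}+1\otimes F_k.
\]

\subsection*{Weights and maximal vectors}
Every $\UU_q$-module $M$ considered is finite dimensional and is the sum
of its weight spaces $M_\lambda$ ($\lambda\in\Z^n$), where $K_i$ acts on
$M_\lambda$ by $q^{\lambda_i}$. In $V_q$ the vector $v_i$ has weight
$\ep_i$, and $E_kv_i=\delta_{i,k+1}v_k$, $F_kv_i=\delta_{ik}v_{k+1}$. For
a word $\aaa=(a_1,\dots,a_r)$ in the letters $1,\dots,n$ we write
$v_\aaa=v_{a_1}\otimes\cdots\otimes v_{a_r}$.

Let $M_\lambda^+$ be the subspace of $M_\lambda$ killed by all the $E_k$.
Its non-zero elements are the \emph{maximal vectors} of weight $\lambda$.
Since the $E_k$ raise weights, every non-zero module has a maximal
vector. If $b\in M_\lambda^+$ is maximal, then $\UU_qb$ is spanned by the
monomials in the $F_k$ applied to $b$. The relations also give
\[
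E_kF_k^sb=[s]\,[\lambda_k-\lambda_{k+1}+1-s]\,F_k^{s-1}b,
\]
so the least $s\ge1$ with $F_k^sb=0$ is $\lambda_k-\lambda_{k+1}+1$. In
particular, the weight of a maximal vector in tensor space is a
partition.

Up to isomorphism, at most one simple module has a maximal vector of
weight $\lambda$, because the Verma module has a unique simple quotient.
For a partition $\lambda$ this simple module is the Weyl module
$V_q(\lambda)$. We use this familiar fact only to name the summands in
(a), and we reprove it in Proposition~\ref{p:Weyl}.

\subsection*{The bilinear form}
With respect to the orthonormal basis $\{v_\aaa\}$, the transposes of the
generators acting on $V_q^{\otimes r}$ are
\begin{equation}\label{e:adjoint}
K_i^\tsp=K_i,\qquad E_k^\tsp=q^{-1}F_k\tK_k,\qquad
F_k^\tsp=q\tK_k^{-1}E_k
\end{equation}
(compare \cite[Lemma~7.3]{DGM}). The first equality is clear. The second
holds on $V_q$ by inspection. It passes to tensor powers because
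$G=q^{-1}F_k\tK_k$ has coproduct $G\otimes1+\tK_k\otimes G$, of the same
shape as that of $E_k$. Transposing the second equality gives the third.

\section{Specht modules}\label{s:Specht}\noindent
The algebra $\HH_q$ has generators $T_1,\dots,T_{r-1}$, subject to the
braid relations and $(T_i-q)(T_i+q^{-1})=0$. Let $s_i\in\Sym_r$ swap
places $i$ and $i+1$ of a word. Jimbo's right action, which commutes with
$\UU_q$, is
\begin{equation}\label{e:Hecke}
v_\aaa T_i=
\begin{cases}
qv_\aaa&\text{if }a_i=a_{i+1},\\
v_{\aaa s_i}&\text{if }a_i>a_{i+1},\\
v_{\aaa s_i}+(q-q^{-1})v_\aaa&\text{if }a_i<a_{i+1}.
\end{cases}
\end{equation}

We recall the Specht module from \cite[\S\S3--5]{DJ}, where the parameter
is our $q^2$ and the generators are our $qT_i$. Let $\lambda$ be a
partition of $r$ with column lengths
$\lambda'=(\lambda'_1,\lambda'_2,\dots)$. With $\ell$ the length
function, form the following sums over Young subgroups:
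\[
x=\sum_{w\in\Sym_\lambda}q^{\ell(w)}T_w,\qquad
y=\sum_{w\in\Sym_{\lambda'}}(-q)^{-\ell(w)}T_w.
\]
The module $x\HH_q$, with its generator $x$, is induced from the
character $T_i\mapsto q$ ($s_i\in\Sym_\lambda$) and has dimension
$|\Sym_r:\Sym_\lambda|$. We have $yT_i=-q^{-1}y$ for
$s_i\in\Sym_{\lambda'}$. By definition
$\Specht_q^\lambda=xT_{w_\lambda}y\HH_q$, for a certain permutation
$w_\lambda$ whose value will not matter. Its dimension is the number of
standard tableaux of shape $\lambda$.

\begin{prop}\label{p:Specht}
$\Specht_q^\lambda$ embeds in the $\HH_q$-module
$(V_q^{\otimes r})_\lambda^+$.
\end{prop}

\begin{proof}
By \eqref{e:Hecke}, sending $x$ to
$v=v_1^{\otimes\lambda_1}\otimes\cdots\otimes v_n^{\otimes\lambda_n}$
defines a homomorphism $x\HH_q\to(V_q^{\otimes r})_\lambda$. It is onto,
since $v_{\aaa s_i}\in v_\aaa\HH_q$ in all three cases, so it is
bijective by dimension. It remains to show that $z=E_kvT_{w_\lambda}y$ is
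zero for each $k$.

Write $z=\sum z_\aaa v_\aaa$. For $s_i\in\Sym_{\lambda'}$ we have
$zT_i=-q^{-1}z$. Comparing coefficients gives $[2]z_\aaa=0$ if
$a_i=a_{i+1}$, and $z_{\aaa s_i}=-q^{-1}z_\aaa$ if $a_i>a_{i+1}$. So the
set of words occurring in $z$ is stable under $\Sym_{\lambda'}$, and none
of them repeats a letter within a block of $\Sym_{\lambda'}$. Such a word
has at most $\sum_j\min(k,\lambda'_j)=\lambda_1+\cdots+\lambda_k$ letters
from $\{1,\dots,k\}$. But $z$ has weight $\lambda+\ep_k-\ep_{k+1}$, which
requires one more. Hence $z=0$.
\end{proof}

\section{The $\Psi$ operators}\label{s:Psi}\noindent
Fix $\lambda$ and $m$ such that $\lambda$ and $\lambda+\ep_m$ are
partitions, and put
\[
h_i=\lambda_i-\lambda_m+m-i-1\qquad(1\le i\le m).
\]
Then $h_m=-1$, while $h_i\ge\lambda_{m-1}-\lambda_m>0$ for $i<m$.

\begin{defn}\label{d:Psi}
Let $\psi_m=1$, and for $i=m-1,\dots,1$ define $\psi_i\in\UU_q$ by
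\begin{equation}\label{e:psi}
[h_i]\,\psi_i=[h_{i+1}+1]\,F_i\psi_{i+1}-[h_{i+1}]\,\psi_{i+1}F_i.
\end{equation}
\end{defn}

Thus $\psi_i$ is a combination of products of $F_i,\dots,F_{m-1}$, with
each of these factors occurring once.

\begin{rmk}
With $j=m-i$, the element $\psi_i$ is the shifted operator
$\Psi_j^{+(i-1)}$ of \cite[Def.~5.1]{DGM}. Indeed, the integers called
$d_j$ and $c_j$ there become $h_i$ and $h_{i+1}+1$ after $i-1$ shifts,
and \eqref{e:psi} gives the same initial value
$\psi_{m-1}=F_{m-1}/[h_{m-1}]$.
\end{rmk}

\begin{prop}\label{p:ladder}
Let $M$ be a module and $b\in M_\lambda^+$. For $1\le i\le m$ and
$1\le k<n$,
\[
E_k\psi_ib=
\begin{cases}
\psi_{i+1}b&\text{if }k=i<m,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
We may assume that $i\le k<m$, as otherwise $E_k$ commutes with $\psi_i$.
Put $a=\lambda_k-\lambda_{k+1}=h_k-h_{k+1}-1$ and
\[
Z_t=\{u\in M\mid E_ku=0,\ \tK_ku=q^{a+t}u\}.
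\]
Then $b\in Z_0$, and $E_kF_k$ acts on $Z_t$ as $[a+t]$. The generators
$F_{k\pm1}$ map $Z_t$ into $Z_{t+1}$, and the $F_j$ with $|j-k|>1$
preserve $Z_t$. So $\psi_{k+1}Z_t\subseteq Z_{t+1}$, unless $k+1=m$, in
which case $[h_{k+1}+1]=0$. In either case, \eqref{e:psi} and
\eqref{e:qint} give, for $u\in Z_t$,
\begin{equation}\label{e:ladder}
\begin{aligned}\relax
[h_k]\,E_k\psi_ku
&=\big([h_{k+1}+1][a+t+1]-[h_{k+1}][a+t]\big)\psi_{k+1}u\\
&=[h_k+t]\,\psi_{k+1}u.
\end{aligned}
\end{equation}
Taking $t=0$ settles the case $i=k$.

For $i<k$ we show that $E_k\psi_iZ_0=0$, by downward induction on $i$. If
$u\in Z_0$, then \eqref{e:ladder} applied to $u$ and to
$F_{k-1}u\in Z_1$ gives
\[
[h_{k-1}]\,E_k\psi_{k-1}u
=[h_k+1]\,(F_{k-1}\psi_{k+1}-\psi_{k+1}F_{k-1})u=0.
\]
For $i<k-1$ the generator $F_i$ commutes with $E_k$ and preserves $Z_0$,
so the inductive step is immediate from \eqref{e:psi}.
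\end{proof}

\section{The $\Phi$ operators}\label{s:Phi}\noindent
We can now define the vectors in the theorem, as in
\cite[Defs.~6.2 and~6.10]{DGM}.

\begin{defn}\label{d:Phi}
With $\lambda$, $m$ and the $\psi_i$ as in Section~\ref{s:Psi}, define a
linear map $\Phi_m\colon M_\lambda^+\to(V_q\otimes M)_{\lambda+\ep_m}$ by
\[
\Phi_m(b)=\sum_{i=1}^m(-q)^{i-m}\,v_i\otimes\psi_ib.
\]
If a walk $\pi$ adds boxes in rows $m_1,\dots,m_r$, in that order, put
$\cc_\pi=\Phi_{m_r}\cdots\Phi_{m_1}(1)$, where
$1\in\Bbbk=V_q^{\otimes0}$.
\end{defn}

The term of $\Phi_m(b)$ with $i=m$ is $v_m\otimes b$. Part (a) of the
next result shows that the composite defining $\cc_\pi$ makes sense.

\begin{thm}\label{t:maximal}
The operators $\Phi_m$ have the following properties.
\begin{enumerate}
\item If $b\in M_\lambda^+$ is maximal, so is $\Phi_m(b)$. Hence
$\cc_\pi$ is a maximal vector whose weight is the endpoint of $\pi$.
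\item Every maximal vector of weight $\mu$ in $V_q^{\otimes r}$ is a
combination of the $\cc_\pi$ with $\pi\to\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Write an element of $V_q\otimes M$ as
$z=\sum_{i=1}^n(-q)^iv_i\otimes z_i$. Since
$(-q)^{k+1}E_kv_{k+1}=-(-q)^k\tK_kv_k$, the coproduct gives
\[
E_kz=\sum_{i=1}^n(-q)^i\,\tK_kv_i\otimes(E_kz_i-\delta_{ik}z_{k+1}).
\]
So $z$ is killed by all the $E_k$ if and only if
\begin{equation}\label{e:criterion}
E_kz_i=\delta_{ik}z_{k+1}\qquad\text{for all $i$ and $k$}.
\end{equation}
Together with Proposition~\ref{p:ladder}, this proves (a).

We prove (b) by induction on $r$, the case $r=0$ being trivial. Take
$M=V_q^{\otimes(r-1)}$, and let $z$ be maximal of weight $\mu$. Let $m$
be the largest index with $z_m\ne0$, and put $b=(-q)^mz_m$. By
\eqref{e:criterion}, $b$ is maximal, of weight $\mu-\ep_m$. Thus $\mu$
and $\mu-\ep_m$ are both partitions, and $\Phi_m(b)$ is defined. By the
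inductive hypothesis for $b$, it is a combination of the $\cc_\pi$ with
$\pi\to\mu$. The difference $z-\Phi_m(b)$ is either zero or a maximal
vector with a smaller value of $m$. Repeating the subtraction proves (b).
\end{proof}

\section{Orthogonality}\label{s:orthog}\noindent
Write $L_\pi=\UU_q\cc_\pi$. The rest of the main theorem is contained in
the following statement.

\begin{thm}\label{t:orthog}
Tensor space $V_q^{\otimes r}$ is the orthogonal direct sum of the
$L_\pi$ with $\pi\in\Walk(r)$. Each $\cc_\pi$ is non-isotropic. Each
$L_\pi$ is simple, and so is isomorphic to $V_q(\lambda)$ if
$\pi\to\lambda$.
\end{thm}

By Definition~\ref{d:Phi}, $\Phi_m(b)$ lies in the submodule
$V_q\otimes\UU_qb$. This proves the inclusion \eqref{e:nest}, that is,
$L_\pi\subseteq V_q\otimes L_{\pi^-}$. We deduce the theorem from this
inclusion and Theorem~\ref{t:maximal}, by way of three lemmas. The
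formula for $\psi_i$ plays no further part in the proof.

\begin{lem}\label{l:perp}
Let $b,b'\in V_q^{\otimes r}$ be maximal vectors, possibly equal. If
$\bil{b}{b'}=0$, then $\UU_qb\perp\UU_qb'$.
\end{lem}

\begin{proof}
By \eqref{e:adjoint}, $b'$ is orthogonal to the image of every $F_k$. It
is also orthogonal to $b$, so it lies in $(\UU_qb)^\perp$. That space is
a submodule, again by \eqref{e:adjoint}.
\end{proof}

\begin{lem}\label{l:orthog}
If $\pi\ne\tau$ in $\Walk(r)$, then $L_\pi\perp L_\tau$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:perp} it is enough to show that
$\cc_\pi\perp\cc_\tau$. If $\pi^-=\tau^-$, the last steps differ, so the
two vectors have different weights and are orthogonal. Otherwise
$L_{\pi^-}\perp L_{\tau^-}$ by induction on $r$. Then
$V_q\otimes L_{\pi^-}$ is orthogonal to $V_q\otimes L_{\tau^-}$, and
\eqref{e:nest} applies.
\end{proof}

\begin{lem}\label{l:span}
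The sum $N=\sum_{\pi\in\Walk(r)}L_\pi$ is all of $V_q^{\otimes r}$.
\end{lem}

\begin{proof}
Iterating \eqref{e:nest} shows that $\cc_\tau\in V_q^{\otimes s}\otimes N$
for every $s\ge0$ and every walk $\tau$ of length $s+r$. Hence, by
Theorem~\ref{t:maximal}(b),
\begin{equation}\label{e:trap}
\text{every maximal vector of $V_q^{\otimes(s+r)}$ lies in
$V_q^{\otimes s}\otimes N$.}
\end{equation}
Consider the quantum determinant, expanded along its last factor:
\[
D=\sum_{w\in\Sym_n}(-q)^{\ell(w)}\,v_{w(1)}\otimes\cdots\otimes v_{w(n)}
=\sum_{a=1}^nD_a\otimes v_a.
\]
The vectors $D_a\in V_q^{\otimes(n-1)}$ are non-zero and have distinct
weights, so they are linearly independent. Clearly $\tK_kD=D$. Also
$E_kD=0$. To see this, pair each word $w$ in which $k$ precedes $k+1$
with the word in which these two letters are exchanged. Under $E_k$ the
two terms give the same tensor, with coefficients $q(-q)^{\ell(w)}$ and
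$(-q)^{\ell(w)+1}$, which cancel.

By the formula for $\Delta(E_k)$, it follows that inserting $D$ at a
fixed position, $u\otimes u'\mapsto u\otimes D\otimes u'$, commutes with
every $E_k$. Starting from $1$, insert $r$ copies of $D$, each one just
before the last factor of the previous copy. The result is the maximal
vector
\[
\sum_{\aaa}\,(D_{a_r}\otimes\cdots\otimes D_{a_1})\otimes
(v_{a_1}\otimes\cdots\otimes v_{a_r}),
\]
where $\aaa$ runs over all words of length $r$. By \eqref{e:trap} it lies
in $V_q^{\otimes(n-1)r}\otimes N$. The tensors
$D_{a_r}\otimes\cdots\otimes D_{a_1}$ are linearly independent, so every
$v_\aaa$ belongs to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orthog}]
The $L_\pi$ are mutually orthogonal and span a space with a nondegenerate
form. So an element of $L_\pi$ which is orthogonal to $L_\pi$ must be
zero. This applies to any element of
$L_\pi\cap\sum_{\tau\ne\pi}L_\tau$, so the sum is direct. By
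Lemma~\ref{l:perp} it would also apply to $\cc_\pi\ne0$ if that vector
were isotropic, so $\bil{\cc_\pi}{\cc_\pi}\ne0$.

Finally, a non-zero submodule of $L_\pi$ contains a maximal vector. This
is a combination of the $\cc_\tau$ by Theorem~\ref{t:maximal}(b), hence a
multiple of $\cc_\pi$ because the sum is direct. So the submodule is
$L_\pi$.
\end{proof}

\section{Further consequences}\label{s:further}\noindent
We called the simple summands Weyl modules. Even this requires no outside
semisimplicity result: the Weyl module is finite dimensional and
generated by a maximal vector, so the next proposition applies to it.

\begin{prop}\label{p:Weyl}
If a module $M$ is generated by a maximal vector $b$ whose weight
$\lambda$ is a partition, then $M$ is simple.
\end{prop}

\begin{proof}
Add boxes to $\lambda$, in rows $m_1,\dots,m_s$ say, to reach the
rectangle $(\lambda_1,\dots,\lambda_1)$. Put $W=V_q^{\otimes s}$. The
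maximal vector $z=\Phi_{m_s}\cdots\Phi_{m_1}(b)\in W\otimes M$ has
rectangular weight, so the $F_k$ kill it and $\Bbbk z$ is a submodule.
Contraction gives a homomorphism
\[
W^*\otimes\Bbbk z\subseteq W^*\otimes W\otimes M\to M.
\]
It is onto, since $b$ is the coefficient of
$v_{m_s}\otimes\cdots\otimes v_{m_1}$ in $z$. We have shown that $W$ is a
direct sum of simple modules. So is $W^*\otimes\Bbbk z$, and hence so is
$M$. As $M_\lambda=\Bbbk b$, the generator $b$ lies in one simple
summand, which is therefore $M$.
\end{proof}

The values $\bil{\cc_\pi}{\cc_\pi}$ were not needed above, but they too
can be found quickly. As in \cite[\S6]{Mu1}, only one monomial of
$\psi_i$ contributes to the pairing, and the resulting sum telescopes as
in \cite{DGM}. See \cite{RT} for an approach to such norms through the
Shapovalov determinant.

\begin{prop}[{\cite[Thm.~7.6(b)]{DGM}}]
Let $\lambda$, $m$ and the $h_i$ be as in Section~\ref{s:Psi}. For
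$b,b'\in(V_q^{\otimes r})_\lambda^+$,
\[
\bil{\Phi_m(b)}{\Phi_m(b')}
=\bil{b}{b'}\prod_{i=1}^{m-1}\frac{[h_i+1]}{q\,[h_i]}.
\]
\end{prop}

\begin{proof}
Put $t_i=q^{2(i-m)}\bil{\psi_ib}{\psi_ib'}$ and
$\sigma_i=t_i+\cdots+t_m$. The left side is $\sigma_1$, and
$\sigma_m=\bil{b}{b'}$, so we may assume $m>1$. Expand $\psi_ib$ by
\eqref{e:psi}. For $i<m-1$ the term $\psi_{i+1}F_ib$ lies in the sum of
the images of the $F_k$ with $k>i$. It is therefore orthogonal to
$\psi_ib'$, by \eqref{e:adjoint} and Proposition~\ref{p:ladder}. The same
two facts let us move $F_i$ across the pairing in the remaining term, and
in $\psi_{m-1}b=F_{m-1}b/[h_{m-1}]$. This gives
\[
q^{h_i+1}[h_i]\,t_i=
\begin{cases}
t_m&\text{if }i=m-1,\\
q^{h_{i+1}}[h_{i+1}+1]\,t_{i+1}&\text{if }i<m-1.
\end{cases}
\]
Since $1+q^{h+1}[h]=q^h[h+1]$, downward induction on $i<m$ yields
$\sigma_{i+1}=q^{h_i+1}[h_i]\,t_i$ and $\sigma_i=q^{h_i}[h_i+1]\,t_i$.
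Thus $q[h_i]\sigma_i=[h_i+1]\sigma_{i+1}$, and the formula follows.
\end{proof}

\end{document}
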